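\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}^\beta}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cc}{^{\mathfrak c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Cut}{\operatorname{Cut}}
\newcommand{\Diff}{\operatorname{Diff}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Singularity of the Entropic Measure on Multidimensional Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

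\begin{abstract}
On every closed Riemannian manifold of dimension $n\ge2$, and for every $\beta>0$, the entropic measure $\PP$ and its image under a generic diffeomorphism are mutually singular. Hence the change of variable formula conjectured by Sturm, which holds in dimension one, fails in all higher dimensions.

We also prove Sturm's conjecture that every closed manifold is conjugation regular. On flat tori and convex bodies of dimension $n\ge2$ we show that the Wasserstein pre-Dirichlet form is not closable.
\end{abstract}

\maketitle

\section{Introduction}

The entropic measure $\PP$ is a probability measure on the Wasserstein space $\cP(M)$. It plays the role of a Gibbs measure for the relative entropy at inverse temperature $\beta>0$. Von Renesse and Sturm \cite{RS09} constructed it over the interval and the circle. They proved that every smooth diffeomorphism $h$ admits a density $Y_h^\beta$ with
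\begin{equation}\label{cov}
\int U(h_*\mu)\,d\PP(\mu)=\int U(\mu)\,Y^\beta_h(\mu)\,d\PP(\mu)
\end{equation}
for all bounded Borel functions $U$. From this they obtained the closability of the form
\begin{equation}\label{form}
\mathcal E(f)=\int\|\nabla f\|^2(\mu)\,d\PP(\mu)
\end{equation}
on cylinder functions, and thus the Wasserstein diffusion.

In \cite{St11}, Sturm defined $\PP$ in all dimensions as the law of $\mu=\nu\cc$. Here $\nu$ is a Dirichlet--Ferguson process, and the \emph{conjugation map} $\nu\mapsto\nu\cc$ is the continuous involution of $\cP(M)$ obtained by inverting optimal transport maps. For convex $M\subset\R^n$ he showed that $\mu$ has neither atoms nor an absolutely continuous part. He conjectured that \eqref{cov} remains valid in higher dimensions \cite[Conjecture 6.4]{St11}.

Quasi-invariance and integration by parts are the main hypotheses of Dello Schiavo's Rademacher theorem on $\cP(M)$ \cite{DS20}. Without them one can still pass to the relaxation of \eqref{form}, which is studied for general measures in \cite{FSS23}. Sturm \cite{St24} used the relaxation to construct a diffusion reversible for $\PP$, and showed that it is non-degenerate on spheres and tori. For these two spaces he also extended the above description of $\mu$, by means of a property called \emph{conjugation regularity}. He conjectured that all closed manifolds have this property.

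\medskip

We settle both conjectures. Write $\hat h$ for the map $\mu\mapsto h_*\mu$. Our main result, Theorem \ref{main}, states that on \emph{every} closed manifold of dimension $n\ge2$ and for \emph{every} $\beta>0$,
\[
\hat h_*\PP\perp\PP\qquad\text{for all $h$ in a dense $G_\delta$ subset of }\Diff^r(M),\quad 1\le r\le\infty .
\]
Moreover, $\PP$ is singular to every quasi-invariant probability measure on $\cP(M)$. So the first conjecture is false. The second one is true (Theorem \ref{holes}). Consequently, on every closed manifold, $\PP$-a.e.\ $\mu$ has no atoms and its support has volume zero. Finally, on flat tori and convex bodies of dimension $n\ge2$, the form \eqref{form} is not closable (Theorem \ref{flat}). Thus the relaxation in \cite{St24} cannot be replaced by a closure. Two questions which we do not decide are stated in Remark \ref{open}.

\medskip

The singularity comes from a count of parameters. The measure $\mu$ lives on the boundaries of the Laguerre cells of $\nu$. The first $k$ cells are described by $(n+1)k$ real numbers. Most of these cells create at least $n$ edges of the tessellation which later cells do not destroy, and $\mu$ has a very dense cluster of mass at both ends of each such edge. So $\mu$ sits on the walls of the tessellation at roughly $2nk$ separate places. A generic diffeomorphism moves these places independently. If
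\[
2n>n+1,
\]
then no tessellation with $k$ cells passes through all their images. For $n=1$ the two numbers agree, in accordance with \cite{RS09}.

Apart from classical facts, the proof uses the stability theorem for Kantorovich potentials of Kitagawa, Letrouit and M\'erigot \cite{KLM25}. Lemma \ref{kink} is a variant of the estimates for singular sets of convex functions in \cite{CDM}. The use of random perturbations in Section 4 follows the idea of prevalence \cite{HSY92}.

\section{Convex Functions and Their Contact Points}

In Sections 2--6, $M$ is a smooth, closed, connected Riemannian manifold of dimension $n\ge2$, with distance $d$, diameter $D$ and normalized volume $m$. We put $c=d^2/2$. Balls are closed. The letter $C$ stands for large constants which depend only on $M$ and $\beta$ and may change from one occurrence to the next.

Let $p_x(y)\in T_xM$ be a Borel choice of a shortest vector with $\exp_xp_x(y)=y$. We use the standard bounds
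\begin{equation}\label{semi}
\begin{gathered}
c(\exp_xv,y)\le c(x,y)-\langle p_x(y),v\rangle+C|v|^2,\\
d(y,y')\le C|p_x(y)-p_x(y')|,
\end{gathered}
\end{equation}
and the fact that $\exp_x$ has bounded Jacobian on bounded sets.

A function is \emph{$c$-convex} if it has the form $w\cc(x)=-\inf_y[c(x,y)+w(y)]$. By \cite{Mc01}, for each $\nu\in\cP(M)$ there is a unique $c$-convex $\varphi$ with $\int\varphi\,dm=0$ and $\exp(\nabla\varphi)_*m=\nu$. Put $\psi=\varphi\cc$ and
\[
\Lambda(x,y)=\varphi(x)+\psi(y)+c(x,y)\ge0 .
\]
The function $\Lambda$ is $2D$-Lipschitz in each variable. For every $x$ the function $\Lambda(x,\cdot)$ has a zero. For a.e.\ $x$ this zero is unique and equals $\exp_x\nabla\varphi(x)$. The same holds with the variables exchanged. Fix a Borel map $T$ with $\Lambda(T(y),y)=0$ for all $y$. The \emph{conjugate measure} is $\nu\cc=T_*m$, and $(\nu\cc)\cc=\nu$.

If $\varphi',\Lambda',T'$ belong to $\nu'$, then $\|\varphi-\varphi'\|_{L^2(m)}\le CW_1(\nu,\nu')^{1/2}$ by \cite[Theorem 1.2]{KLM25}. Since the potentials are $D$-Lipschitz, this gives
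\begin{equation}\label{stab}
\|\Lambda-\Lambda'\|_\infty\le C\,W_1(\nu,\nu')^{1/(n+2)} .
\end{equation}

We call $y$ an \emph{$\eps$-contact point} of a function $u$ at $x$ if $u+c(\cdot,y)\ge u(x)+c(x,y)-\eps$ on $M$. For $u=\varphi$ this means $\Lambda(x,y)\le\eps$. For $s>0$, let $\Delta_su(x)$ be the mean of $u(\exp_xv)-u(x)$ over the ball $\{|v|\le s\}\subset T_xM$.

\begin{lemma}\label{kink}
Let $u$ be $c$-convex.
\begin{enumerate}
\item $m\{\Delta_su\ge t\}\le Cs^2/t$ for all $s,t>0$.
\item If $y$ and $y'$ are $\eps$-contact points of $u$ at $x$, then
\[\Delta_su(x)\ge s\,d(y,y')/C-Cs^2-\eps.\]
\item The set of $y$ with $\diam\{x:\Lambda(x,y)\le\eps\}>\eta$ has measure at most $C\eps/\eta^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{semi}, each $\eps$-contact point $y$ satisfies
\[u(\exp_xv)\ge u(x)-\eps+\langle p_x(y),v\rangle-C|v|^2.\]
Averaging the maximum of two such bounds gives (ii). Averaging one bound with $\eps=0$ gives $\Delta_su\ge-Cs^2$. The geodesic flow preserves the Liouville measure, so $\int\Delta_su\,dm=0$. Markov's inequality now yields (i).

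In (iii) we may assume $\eps\le\eta^2/C$. Take $s=C\eps/\eta$. By (ii), $\Delta_s\psi\ge\eps$ on the set in question, and (i) applies.
\end{proof}

With $\eps=\|\Lambda-\Lambda'\|_\infty$, part (iii) gives
\begin{equation}\label{maps}
m\{d(T,T')>\eta\}\le C\|\Lambda-\Lambda'\|_\infty/\eta^2 .
\end{equation}
Together with \eqref{stab}, this shows that the conjugation map is H\"older continuous.

\begin{definition}
Let $0<\eta<1$. A pair $(x,y)$ is \emph{$\eta$-regular} if $B(x,\eta)\times B(y,\eta)$ does not meet the cut locus and the covariant derivatives of $c$ of order at most three are bounded there by $1/\eta$.
\end{definition}

\begin{lemma}\label{regular}
There is $b>0$ such that $m\{y:(x,y)\text{ is not $\eta$-regular}\}\le C\eta^b$ for all $x$ and $\eta$.
\end{lemma}

\begin{proof}
We may assume that $\eta$ is small and that $p=p_x(y)$ is longer than half the injectivity radius. Let $\eta=\tau^A$ with a large constant $A$. Discard those $y$ for which $(1+\tau)p$ is not minimizing or $|\det d_p\exp_x|\le\tau$. They have measure at most $C\tau$, because the minimizing vectors form a bounded star-shaped set.

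For any other $y$, put $w=\exp_x((1+\tau)p)$. Let $x'\in B(x,\eta)$ and $y'\in B(y,\eta)$, and let $p'$ be the initial velocity of any minimizing geodesic from $x'$ to $y'$. Then
\[d(x',y')+d(y',w)-d(x',w)\le4\eta.\]
If the broken geodesic $x'y'w$ turns by the angle $\alpha$ at $y'$, then cutting the corner saves length at least $\tau\alpha^2/C$. Hence $\alpha\le C\sqrt{\eta/\tau}$. Following the geodesic flow backwards, we find that $(x',p')$ is within $C\sqrt{\eta/\tau}$ of $(x,p)$ in $TM$.

The map $(x',p')\mapsto(x',\exp_{x'}p')$ has bounded derivatives, and its Jacobian at $(x,p)$ is at least $\tau/C$. So it is a diffeomorphism on the ball of radius $\tau/C$ around $(x,p)$, and the first three derivatives of its inverse are bounded by $\tau^{-C}$. For large $A$, the vector $p'$ is therefore unique and non-conjugate, and $c(x',y')=|p'|^2/2$ satisfies the required bounds.
\end{proof}

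The next lemma replaces the convexity of Euclidean Laguerre cells.

\begin{lemma}\label{ball}
Let $(x,y)$ be $\eta$-regular, let $\Lambda(x',y)=0$, and put $R=\eta^2/C$. There is a unit vector $\theta\in T_yM$ such that
\[
\Lambda(x,\exp_yv)\ge\Lambda(x,y)+d(x,x')\langle\theta,v\rangle/C\qquad\text{whenever }|v-R\theta|\le R .
\]
The same holds with the two variables of $\Lambda$ exchanged.
\end{lemma}

\begin{proof}
The function $F=\Lambda(x,\cdot)-\Lambda(x',\cdot)$ equals $c(x,\cdot)-c(x',\cdot)$ up to a constant. It lies below $\Lambda(x,\cdot)$, with equality at $y$. Put $\xi=p_y(x')-p_y(x)$, so that $|\xi|\ge d(x,x')/C$. For $|v|\le\eta$ we have
\[
F(\exp_yv)\ge F(y)+\langle\xi,v\rangle-C\eta^{-2}d(x,x')|v|^2 .
\]
If $d(x,x')\le\eta$, this follows from the bound on the third derivatives of $c$. Otherwise it follows from the bound on the second derivatives of $c(x,\cdot)$ and from \eqref{semi} for $c(x',\cdot)$. Take $\theta=\xi/|\xi|$, the case $x'=x$ being trivial. On the ball in question, $|v|^2\le2R\langle\theta,v\rangle$, and the claim follows.
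\end{proof}

\section{Holes in the Support of Conjugate Measures}

The following theorem says that $M$ is conjugation regular in the sense of \cite{St24}. It was known for convex Euclidean sets \cite[Lemma 4.1]{St11} and for spheres and tori \cite{St24}.

\begin{theorem}\label{holes}
Let $\nu\in\cP(M)$ and $\nu(\{z\})=\lambda>0$. There is an open set $U$ with $m(U)=\lambda$ and $\nu\cc(U)=0$, at each point of which $\varphi$ is differentiable and $\exp(\nabla\varphi)=z$.
\end{theorem}

\begin{proof}
The closed set $K=\{\Lambda(\cdot,z)=0\}$ has measure $\lambda$. Let $U$ be its interior with $\Cut(z)$ removed. On $U$ the function $\varphi=-c(\cdot,z)-\psi(z)$ is smooth. So for $x\in U$, the only zero of $\Lambda(x,\cdot)$ is $z$. Hence $T^{-1}(U)\subset\{z\}$ and $\nu\cc(U)=0$.

Since $\Cut(z)$ is a null set, it remains to show that no $x\in\partial K\setminus\Cut(z)$ is a density point of $K$. Choose $x_i\to x$ with $x_i\notin K$. For some fixed $\eta$ and all large $i$, the pairs $(x_i,z)$ are $\eta$-regular. By Lemma \ref{ball}, $T_{x_i}M$ contains a ball of fixed radius, with $0$ on its boundary, on whose exponential image $\Lambda(\cdot,z)>0$. Passing to a subsequence, we obtain an open ball in $T_xM$, with $0$ on its boundary, whose image misses $K$.
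\end{proof}

As in \cite{St11,St24}, this has the following consequence.

\begin{corollary}\label{support}
If $\nu$ is discrete, then the support of $\nu\cc$ is an $m$-null set. If $\nu$ has full support, then $\nu\cc$ has no atoms. In particular, $\PP$-a.e.\ $\mu$ has no atoms and has $m$-null support.
\end{corollary}

\begin{proof}
For discrete $\nu$, the sets $U$ of the atoms are disjoint and have total measure one. If $\nu\cc$ has an atom, then $\nu=(\nu\cc)\cc$ vanishes on a non-empty open set. The Dirichlet--Ferguson process is a.s.\ discrete with full support.
\end{proof}

\section{Overdetermined Measures}

To each large integer $\ell$ we attach two scales,
\[
\sigma=e^{-\ell},\qquad s=e^{-\ell^2},
\]
and a maximal $\sigma$-separated set $\cN_\ell\subset M$. Let $\mathcal K_N$ be the set of functions $\max_{i\le N}[-c(\cdot,z_i)-\alpha_i]$ with $z_i\in M$ and $|\alpha_i|\le D^2$.

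\begin{lemma}\label{walls}
There are finite families $\cW(\ell,N)$ of closed subsets of $M$, called \emph{walls}, with the following properties.
\begin{enumerate}
\item $\cW(\ell,N)$ has at most $(C/(\sigma s))^{(n+1)N}$ members, each of measure at most $Cs/\sigma$.
\item For each $u\in\mathcal K_N$, the set $\{\Delta_su\ge\sigma s\}$ lies in a member of $\cW(\ell,N)$.
\item If $N\ge1/b$, then each set $\Cut(z)$ lies in a member of $\cW(\ell,N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the sets $\{\Delta_su'\ge\sigma s/2\}$, where $u'$ runs through a $\sigma s/4$-net of $\mathcal K_N$ in the uniform norm. If $N\ge1/b$, put $\eta=s^{1/b}$ and add the sets $\bigcup_{z\in B(z',\eta)}\Cut(z)$, where $z'$ runs through an $\eta$-net of $M$. Lemmas \ref{kink}(i) and \ref{regular} bound the measures of these sets.
\end{proof}

\begin{definition}
A measure $\mu\in\cP(M)$ is \emph{overdetermined at level $\ell$} if there are $N\ge1$, a wall $W\in\cW(\ell,N)$, and points $x_1,\dots,x_J$ at mutual distances at least $30\sigma$, such that
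\[
J\ge(n+\tfrac54)N\qquad\text{and}\qquad\mu(W\cap B(x_i,\sigma))\ge\sigma^{n+1}\quad\text{for all }i .
\]
We denote by $\cA$ the set of measures which are overdetermined at infinitely many levels.
\end{definition}

For fixed $\ell$ this is a closed condition on $\mu$, so $\cA$ is a Borel set.

\begin{proposition}\label{random}
For small $\kappa>0$ there are random smooth diffeomorphisms $h_\kappa$, tending to the identity in $C^\infty$ as $\kappa\to0$, such that for every $\mu\in\cP(M)$ we have $(h_\kappa)_*\mu\notin\cA$ almost surely.
\end{proposition}

\begin{proof}
For large $\ell$ and $q\in\cN_\ell$, choose a cut-off function $\chi_{\ell,q}$ which equals $1$ on $B(q,4\sigma)$, vanishes outside $B(q,5\sigma)$, and has $C^r$-norm at most $C_r\sigma^{-r}$. Let $E_q$ be a smooth orthonormal frame near $q$, taken from a fixed finite collection. Let $\xi_{\ell,q}$ be independent and uniform in the unit ball of $\R^n$. Put
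\[
X=\kappa\sum_\ell e^{-\ell^{3/2}}\sum_{q\in\cN_\ell}\chi_{\ell,q}\,E_q\xi_{\ell,q},\qquad h(x)=h_\kappa(x)=\exp_xX(x).
\]
Every $C^r$-norm of $X$ is $O(\kappa)$. So for small $\kappa$, the map $h$ is a $2$-bi-Lipschitz diffeomorphism.

Suppose that $h_*\mu$ is overdetermined at level $\ell$, with given $N$ and $W$. Put $J=\lceil(n+\frac54)N\rceil$. Then there are $q_1,\dots,q_J\in\cN_\ell$ at mutual distances at least $13\sigma$ with
\begin{equation}\label{hit}
\mu\bigl(B(q_i,4\sigma)\cap h^{-1}(W)\bigr)\ge\sigma^{n+1}\qquad(i=1,\dots,J).
\end{equation}
Fix $N$, $W$ and the $q_i$, and condition on all the variables $\xi$ except $\xi_{\ell,q_1},\dots,\xi_{\ell,q_J}$. On $B(q_i,4\sigma)$ the map $h$ then depends only on $\xi_{\ell,q_i}$, so the $J$ events \eqref{hit} are independent. For $x$ in this ball, $h(x)$ has density at most $C\kappa^{-n}e^{n\ell^{3/2}}$. By Fubini's theorem and Markov's inequality, each event has probability at most
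\[C\kappa^{-n}e^{n\ell^{3/2}}\sigma^{-n-1}m(W)\le\exp(-\ell^2+C_\kappa\ell^{3/2}).\]
There are at most $(C\sigma^{-n})^J$ choices of the $q_i$. Summing also over $W$, we obtain the bound
\[
\exp\bigl((n+1)N\ell^2-J\ell^2+C_\kappa N\ell^{3/2}\bigr)\le\exp(-N\ell^2/5)
\]
for large $\ell$. This is summable over $N$ and $\ell$, so the Borel--Cantelli lemma applies.
\end{proof}

\begin{lemma}\label{few}
Let $\mu\notin\cA$. For all large $\ell$, all $N$ and all $W\in\cW(\ell,N)$, there are at most $CN$ balls of radius $\sigma$ which cover $W$ up to a set of $\mu$-measure at most $C\sigma$.
\end{lemma}

\begin{proof}
At most $CN$ points $q\in\cN_\ell$ satisfy $\mu(W\cap B(q,\sigma))\ge\sigma^{n+1}$. Otherwise a $30\sigma$-separated subset of them would show that $\mu$ is overdetermined at level $\ell$. The other points of $\cN_\ell$ number at most $C\sigma^{-n}$.
\end{proof}

\section{The Entropic Measure -- General Position}

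We use the stick-breaking representation \cite{Se94}. Let $z_1,z_2,\dots$ have law $m$ and let $t_1,t_2,\dots$ have law $\mathrm{Beta}(1,\beta)$, all independent. Put
\[
r_j=\prod_{i\le j}(1-t_i),\qquad\lambda_j=t_jr_{j-1},\qquad\nu=\sum_j\lambda_j\delta_{z_j},\qquad\mu=\nu\cc .
\]
Then $\mu$ has law $\PP$. The objects $\varphi,\psi,\Lambda,T$ refer to $\nu$. From now on all statements hold almost surely. The meaning of ``large'' may be random, but the constants $C$ are not.

The sequence $-\log r_j$ is a random walk with exponential steps of mean $1/\beta$. By Chernoff's bound and the Borel--Cantelli lemma, for large $j$,
\begin{equation}\label{sizes}
\begin{gathered}
e^{-Cj}\le j^{-2}r_{j-1}\le\lambda_j,\qquad r_j\le e^{-j/(2\beta)},\\
r_{j'}\le r_je^{-(j'-j)/(2\beta)}\quad\text{for all }j'\ge j+\tfrac12\log^2j .
\end{gathered}
\end{equation}
Likewise, for large $j$ the points $z_1,\dots,z_j$ are $j^{-1/(2n)}$-dense and $j^{-3}$-separated. Define
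\[
f_j=\varphi-\Lambda(\cdot,z_j)=-c(\cdot,z_j)-\psi(z_j),\qquad\varphi_j=\max_{i\le j}f_i\in\mathcal K_j,
\]
\[
K_j=\{f_j=\varphi\}\subset L_j=\{f_j=\varphi_j\}.
\]
Thus $K_j$ is the $j$-th Laguerre cell, and $L_j$ is this cell before the later ones are inserted. We have $m(K_j)=\lambda_j$. For $i<j$ the set $L_j\cap K_i\subset K_j\cap K_i$ is null, so $m(L_j)\le r_{j-1}$.

Let $\cF_j$ be generated by $z_1,\dots,z_j$ and all the $t_i$. Let $\Lambda_j$ and $T_j$ belong to the $\cF_j$-measurable measure $\sum_{i\le j}\lambda_i\delta_{z_i}+r_jm$. Every point is within $Cr_j^{1/n}$ of $K_1\cup\dots\cup K_j$, where $\varphi=\varphi_j$. Using also \eqref{stab}, we find a constant $a\in(0,1)$ such that, for large $j$,
\begin{equation}\label{approx}
0\le\varphi-\varphi_j\le e^{-aj},\qquad\|\Lambda-\Lambda_{j-1}\|_\infty\le e^{-aj}.
\end{equation}

\begin{lemma}\label{light}
There is a constant $\gamma>0$ such that, for all small $\eps$ and all $x\in M$,
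\[
m\{y:\Lambda(x,y)\le\eps\}\le|\log\eps|^{-\gamma}.
\]
In particular, $\mu(B(x,r))\le|\log(2Dr)|^{-\gamma}$ for small $r$.
\end{lemma}

\begin{proof}
Put $k=\lfloor|\log\eps|^{1/2}\rfloor$, $\omega=k^{-1/(2n)}$ and $\eta=\omega^{1/4}$. Let $R=\eta^2/C$ be as in Lemma \ref{ball}. Suppose that $(x,y)$ is $2\eta$-regular, and choose $j\le k$ with $d(y,z_j)\le\omega$. Then $(x,z_j)$ is $\eta$-regular. Since $m(K_j)\ge e^{-Ck}$, there is $x'\in K_j$ with $d(x,x')\ge e^{-Ck}$. Lemma \ref{ball} gives a unit vector $\theta$ with
\[
\Lambda(x,\exp_{z_j}v)\ge\omega e^{-Ck}>\eps\qquad\text{whenever }|v-R\theta|\le R-\omega .
\]
Normal coordinates distort lengths in this region by a factor $1+O(R^2)$, and $R^3\ll\omega$. Hence $\Lambda(x,\cdot)>\eps$ on $B(w,R-2\omega)$, where $w=\exp_{z_j}(R\theta)$. Moreover $d(y,w)\le R+\omega$.

Let $Z$ be the set of these centres $w$, one for each index $j$ that occurs. Up to a set of measure $C\eta^b$, the set $\{\Lambda(x,\cdot)\le\eps\}$ lies in $\{R-2\omega<d(\cdot,Z)\le R+\omega\}$. The Voronoi cells of $Z$ are star-shaped, so the Bishop--Gromov inequality applies in each of them. It bounds the measure of the last set by $C\omega/R\le C\omega^{1/2}$.

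The second claim holds because $T(y)\in B(x,r)$ implies $\Lambda(x,y)\le2Dr$.
\end{proof}

Put $\ell(j)=\lfloor j^{1/3}\rfloor$ and $\rho_j=e^{-\ell(j)}$. Let $\pi_j:M\to\cN_{\ell(j)}$ be a Borel nearest point projection, and define
\[
x_j=\pi_j(T_{j-1}(z_j)).
\]

\begin{lemma}\label{small}
For large $j$ and all $\eps\ge e^{-aj}$, the set $\{\Lambda(\cdot,z_j)\le\eps\}$ lies within distance $Cj^2\sqrt\eps$ of $T_{j-1}(z_j)$. In particular,
\begin{equation}\label{where}
L_j\subset\{\Lambda(\cdot,z_j)\le e^{-\sqrt j}\}\subset B(x_j,2\rho_j),\qquad\diam L_j\le e^{-aj/3}.
\end{equation}
\end{lemma}

\begin{proof}
The point $z_j$ is independent of $\Lambda_{j-1}$. By Lemma \ref{kink}(iii), for fixed $\eps$ the set $\{\Lambda_{j-1}(\cdot,z_j)\le2\eps\}$ has diameter at most $j^2\sqrt\eps$, except with probability $Cj^{-4}$. Sum over the $O(j)$ relevant dyadic values of $\eps$ and apply the Borel--Cantelli lemma. By \eqref{approx}, this set contains $\{\Lambda(\cdot,z_j)\le\eps\}$, and it also contains $T_{j-1}(z_j)$. Finally, $\Lambda(\cdot,z_j)=\varphi-\varphi_j\le e^{-aj}$ on $L_j$.
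\end{proof}

We are going to show that the event
\[
\Omega_0=\{\mu\notin\cA\}
\]
is null. The first step is that, on $\Omega_0$, the atoms are in general position.

\begin{lemma}\label{newpoint}
The following holds a.s.\ on $\Omega_0$.
\begin{enumerate}
\item $\mu(\Cut(z_i))=0$ and $\mu(K_i\cap K_{i'})=0$ for all $i\ne i'$.
\item For large $j$, the pair $(x_j,z_j)$ is $j^{-C}$-regular, and $p_{x_j}(z_j)$ has distance at least $j^{-C}$ from the affine span of any $n$ or fewer of the vectors $p_{x_j}(z_i)$, $i<j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemmas \ref{kink}(ii) and \ref{walls}, each of these sets lies in a member of $\cW(\ell,N)$, for some fixed $N$ and all large $\ell$. By Lemma \ref{few}, its measure is at most $CN\sup_x\mu(B(x,\sigma))+C\sigma$. This tends to $0$ by Lemma \ref{light}.

(ii) Take $\ell=\ell(j)$, so that $\sigma=\rho_j$ and $e^{-aj}\ll\sigma s$. By \eqref{approx}, each $y$ is an $e^{-aj}$-contact point of $\varphi_j$ at $T(y)$. Some $z_i$ with $i\le j$ is an exact contact point there. If $y$ has distance at least $C\sigma$ from $z_1,\dots,z_j$, then Lemma \ref{kink}(ii) gives $\Delta_s\varphi_j(T(y))\ge\sigma s$. So one wall in $\cW(\ell,j)$ has $\mu$-measure at least $1-Cj\sigma$.

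By Lemma \ref{few}, outside a set of measure $Cj\sigma$ the map $T$ takes its values in $Cj$ balls of radius $\sigma$. By \eqref{maps} and \eqref{approx}, the map $\pi_j\circ T_{j-1}$ therefore takes at most $Cj$ values outside a set of measure $Cj\sigma$.

Let $\mathcal B_j$ be the set of those $y$ for which (ii), with exponent $A$, fails when $(x_j,z_j)$ is replaced by $(\pi_j(T_{j-1}(y)),y)$. This set is $\cF_{j-1}$-measurable. We treat each of the $Cj$ values separately. There are at most $j^n$ affine spans, and each lies in a hyperplane. With Lemma \ref{regular} we obtain, on $\Omega_0$ and for large $j$,
\[
m(\mathcal B_j)\le Cj\rho_j+Cj\,(j^{-Ab}+j^{n-A})\le j^{-2},
\]
provided that the constant $A$ is large. By L\'evy's conditional Borel--Cantelli lemma, a.s.\ on $\Omega_0$ we have $z_j\notin\mathcal B_j$ for large $j$.
\end{proof}

\begin{proposition}\label{gp}
A.s.\ on $\Omega_0$ there are an open set $O$ with $\mu(O)>0.95$ and a number $\eps_0>0$ with the following property. Let $x\in O$, let $I\subset\mathbb N$ with $2\le|I|\le n+1$, and put $j=\max I$. Assume
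\[
\eps:=\max_{i\in I}\Lambda(x,z_i)\le\tau_j:=\min(\eps_0,e^{-\sqrt j}).
\]
\begin{enumerate}
\item The pairs $(x,z_i)$, $i\in I$, are $j^{-C}$-regular. The simplex with vertices $p_x(z_i)$, $i\in I$, has $(|I|-1)$-dimensional volume at least $j^{-C}$.
\item If $|I|=n+1$, then $\mu(B(x,j^C\eps))\ge j^{-C}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $j_0$ so large that Lemmas \ref{small} and \ref{newpoint}(ii) apply to all indices $i\ge j_0$, and that $\rho_i$ is much smaller than the regularity radius $i^{-C}$ there. By Lemma \ref{newpoint}(i), there is an open set $O_1$ with $\mu(O_1)>0.95$ whose closure misses $\Cut(z_i)$ for $i<j_0$. The pairs $(x,z_i)$ with $x\in O_1$ and $i<j_0$ are $\eta_0$-regular for some $\eta_0>0$.

Next choose $j_1\ge\max(j_0,1/\eta_0)$ large enough for the estimates below. Let $O$ be the set of those $x\in O_1$ at which at most one index $i<j_1$ satisfies $\Lambda(x,z_i)\le\eps_0$. This set is open. By Lemma \ref{newpoint}(i), $\mu(O)>0.95$ for small $\eps_0$. The hypothesis of the proposition now forces $j\ge j_1$. It is inherited by all subsets of $I$ with at least two elements.

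(i) For $i\in I$ with $i\ge j_0$, we have $d(x,x_i)\le2\rho_i$ by \eqref{where}. So Lemma \ref{newpoint}(ii) gives the regularity of $(x,z_i)$. For $i<j_0$ it follows from $j\ge1/\eta_0$.

For $I'\subset I$, let $G_{I'}$ be the Gram determinant of the corresponding simplex, regarded as a function of the base point, with $G_{I'}=1$ if $|I'|=1$. By regularity, these functions are $j^C$-Lipschitz on $B(x,2\rho_j)$, which contains $x_j$. Lemma \ref{newpoint}(ii) gives $G_I(x_j)\ge j^{-C}G_{I\setminus\{j\}}(x_j)$. Hence
\[
G_I(x)\ge j^{-C}G_{I\setminus\{j\}}(x)-j^C\rho_j .
\]
Since $\rho_j$ decays faster than any power of $j$, the claim follows by induction on $|I|$.

(ii) Write $p_i=p_x(z_i)$. By (i) there is $\kappa=j^{-C}\le j^{-2}$ such that all the pairs $(x,z_i)$ are $\kappa$-regular and the simplex contains a ball $B(\bar p,\kappa)$. Put $t=\kappa^8$ and
\[
Y=\{\exp_x(p_j+t(p-p_j)):p\in B(\bar p,\kappa/2)\}.
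\]
This set lies within distance $Ct$ of $z_j$. There $p_x$ is a $C/\kappa$-Lipschitz inverse of $\exp_x$. Hence $m(Y)\ge j^{-C}$.

Let $y\in Y$ correspond to $p$, and write $x'=T(y)=\exp_xv$ with $|v|=d(x,x')$. Both $\Lambda(x',z_j)$ and $\Lambda(x,z_j)$ are at most $Ct$. So Lemma \ref{small} gives $|v|\le Cj^2\sqrt t\le C\kappa^3$.

The function $g=c(\cdot,y)-c(\cdot,z_j)$ has gradient $-t(p-p_j)$ at $x$, and its Hessian on $B(x,\kappa)$ is bounded by $Ct/\kappa$. Moreover $\varphi\ge f_j+t\max_{i\in I}(f_i-f_j)$, and $\nabla f_i(x)=p_i$. Taylor expansion yields
\begin{align*}
\varphi(x')+c(x',y)&\ge-\psi(z_j)+g(x')+t\max_{i\in I}(f_i-f_j)(x')\\
&\ge\varphi(x)+c(x,y)-2\eps+t\Bigl(\max_{i\in I}\langle p_i-p,v\rangle-C|v|^2/\kappa\Bigr).
\end{align*}
The last maximum is at least $\kappa|v|/2$, so the bracket is at least $\kappa|v|/4$. But $x'$ minimizes $\varphi+c(\cdot,y)$. Hence $|v|\le8\eps/(t\kappa)$, that is, $T(Y)\subset B(x,j^C\eps)$.
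\end{proof}

\section{The Entropic Measure -- Singularity}

We keep the notation of the previous section. The next lemma shows that each small cell is close to a well-shaped polytope, and that it has $n$ long edges.

\begin{lemma}\label{edges}
A.s.\ on $\Omega_0$, the following holds for all large $j$ with $L_j\subset O$.
\begin{enumerate}
\item $\diam L_j\le j^Cr_{j-1}^{1/n}$.
\item There are $n$ distinct sets $I\subset\{1,\dots,j\}$ with $|I|=n$ and $j\in I$, each with the following property. Near $L_j$, the set $\Gamma_I=\{f_i=f_j\text{ for all }i\in I\}$ is a smooth curve. There is a smooth $2$-Lipschitz function $\zeta_I$ near $L_j$, without critical points along $\Gamma_I$, such that $\zeta_I(\Gamma_I\cap L_j)$ contains an interval of length $j^{-C}r_j^{1/n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $D_j=\diam L_j$. By \eqref{sizes} and \eqref{where}, $j^{-C}r_j^{1/n}\le D_j\le e^{-aj/3}$. We work in normal coordinates at a point $x\in L_j$, on the ball of radius $4D_j$. Let $H=\{i<j:\Lambda(x,z_i)\le\tau_j\}$. For $i<j$ outside $H$, we have $f_i<f_j$ on this ball. Therefore
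\[
L_j=\{g_i\le0\text{ for all }i\in H\},\qquad g_i=f_i-f_j .
\]
Let $w_i=\nabla g_i(0)$. By Proposition \ref{gp}(i), any $n$ or fewer of the $w_i$ form a matrix whose least singular value is at least $\kappa=j^{-C}$. Also, $g_i$ differs on the ball from its linearization $\bar g_i$ by at most $\delta=j^CD_j^2$. Note that $\delta/D_j$ is smaller than any power of $1/j$.

Consider the polyhedron
\[P=\{v\in\R^n:\bar g_i(v)\le\delta\text{ for all }i\in H\}\supset L_j,\]
and call $\delta-\bar g_i$ the \emph{slack} of the $i$-th constraint. A point of the ball belongs to $L_j$ if all its slacks are at least $2\delta$.

\emph{Roundness.} The set $P$ contains a segment of length $D_j/2$ with endpoints in $L_j$. Let $\theta$ be its direction. At its midpoint the $i$-th slack is at least $D_j|\langle w_i,\theta\rangle|/4$. At most $n-1$ indices satisfy $|\langle w_i,\theta\rangle|<\kappa/\sqrt n$. There is a unit vector whose scalar product with each of the corresponding $w_i$ is at most $-\kappa/\sqrt n$. Moving the midpoint by $\kappa D_j/C$ in this direction, we reach a point $v_0$, with $|v_0|\le2D_j$, at which all slacks are at least $\kappa^2D_j/C$. So $L_j$ contains a ball of radius $\kappa^2D_j/C$. Since $m(L_j)\le r_{j-1}$, this proves (i).

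Furthermore, $P\subset\{|v|<3D_j\}$. Otherwise $P$ would contain a point $v_1$ with $|v_1|=3D_j$. Then $0.9v_1+0.1v_0$ would be a point of $L_j$ at distance more than $D_j$ from $x$.

\emph{Edges.} Thus $P$ is a polytope. Each of its edges has exactly $n-1$ active constraints, so there are at most $j^{n-1}$ edges. The edge graph is connected, and $P$ has width at least $\kappa^2D_j/C$ in every direction. Hence for every unit vector, some edge has a projection of length at least $j^{-C}D_j$ onto it. Choosing this vector orthogonal to the edges already found, we obtain $n$ distinct edges of length at least $j^{-C}D_j$.

Fix one of them, with direction $\theta$ and active set $H'$. Put $I=H'\cup\{j\}$ and $\zeta_I(v)=\langle\theta,v\rangle$. The $w_i$, $i\in H'$, are a basis of $\theta^\perp$, and $|\nabla g_i-w_i|\le j^CD_j\ll\kappa$. So $\Gamma_I$ is a smooth curve, transversal to the level sets of $\zeta_I$. By the inverse function theorem, for each point $v$ in the middle third of the edge, $\Gamma_I$ meets $v+\theta^\perp$ within distance $C\delta/\kappa$ of $v$.

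For $i\in H\setminus H'$ we have $|\langle w_i,\theta\rangle|\ge\kappa$. Hence the $i$-th slack is at least $j^{-C}D_j$ on the middle third. It follows that the points of $\Gamma_I$ just found lie in $L_j$.
\end{proof}

\begin{theorem}\label{typical}
$\PP(\cA)=1$ for every $\beta>0$.
\end{theorem}

\begin{proof}
We show that, a.s.\ on $\Omega_0$, the measure $\mu$ is overdetermined at infinitely many levels. This forces $\Omega_0$ to be null.

\emph{Step 1: most indices are good.} Choose an open set $O'$ with closure in $O$ and $\mu(O')>0.95$. Call $j$ \emph{good} if $x_j\in O'$ and $L_j\cap L_{j'}=\emptyset$ for $j<j'\le j+\log^2j$.

Given $\cF_{j-1}$, the point $x_j$ has law $(\pi_j\circ T_{j-1})_*m$. This converges weakly to $\mu$ by \eqref{maps}. By the law of large numbers for bounded martingale differences, the empirical measures of $x_1,\dots,x_k$ converge weakly to $\mu$ as well. So the indices with $x_j\in O'$ have lower density greater than $0.95$.

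Let $E_{j'}$ be the event that $d(x_j,x_{j'})\le4\rho_j$ for some $j$ with $j<j'\le j+\log^2j$. If $d(x_j,\pi_{j'}(T_{j'-1}(y)))\le4\rho_j$, then $\Lambda(x_j,y)\le C\rho_j$ by \eqref{approx}. By Lemma \ref{light}, the conditional probability of $E_{j'}$ given $\cF_{j'-1}$ is therefore at most $C(j')^{-\gamma/3}\log^2j'$ for large $j'$. By Azuma's inequality, the number of $j'\le2k$ for which $E_{j'}$ occurs is $O(k^{1-\gamma'})$ for some $\gamma'>0$. In view of \eqref{where}, the second requirement thus fails only on a set of indices of density zero.

\emph{Step 2: the edges survive.} Let $j$ be large and good, and let $I$ be one of the sets in Lemma \ref{edges}(ii). Every $L_{j'}$ with $j'>j$ which meets $L_j$ lies in $O$ and has $j'>j+\log^2j$. By Lemma \ref{edges}(i) and \eqref{sizes}, the diameters of these sets add up to at most
\[
\sum_{j'>j+\log^2j}(j')^Cr_{j'-1}^{1/n}\le j^Cr_j^{1/n}e^{-(\log^2j)/C}.
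\]
This is negligible compared with the length of the interval in Lemma \ref{edges}(ii). Hence $\Gamma_I\cap L_j$ contains two points which lie in no $L_{j'}$ with $j'>j$, and whose $\zeta_I$-values differ by at least $e^{-Cj}$. At these two points $\varphi_{j'}=\varphi_j=f_i$ for all $j'\ge j$ and $i\in I$.

\emph{Step 3: mass at the endpoints.} Let $k$ be large. Put $\ell=k^B$, with an integer $B\ge2$ to be fixed in Step 4, and put $k'=\ell^3$. Let $\sigma$ and $s$ be the scales attached to $\ell$. By Step 1, at least $0.9k$ indices $j\le k$ are good and large enough for Step 2. Together they provide at least $0.9nk$ sets $I$. These are all distinct, since $j=\max I$.

For each $I$, consider the compact set
\[
F_I=\{f_i=\varphi_{k'}\text{ for all }i\in I\}\subset\Gamma_I\cap L_j .
\]
Choose a maximizer and a minimizer of $\zeta_I$ on $F_I$, and call them \emph{endpoints}. By Step 2 their distance is at least $e^{-Ck}>30\sigma$.

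At an endpoint $x$, some further index $i'\le k'$ satisfies $f_{i'}(x)=\varphi_{k'}(x)$. Otherwise $F_I$ would coincide with $\Gamma_I$ near $x$, and $\zeta_I$ would have a critical point along $\Gamma_I$. By \eqref{approx}, Proposition \ref{gp}(ii) applies to $I\cup\{i'\}$ with $\eps\le e^{-ak'}$. It gives
\[
\mu(B(x,r))\ge(k')^{-C}\ge\sigma^{n+1},\qquad r=(k')^Ce^{-ak'}\ll\sigma s .
\]
The points $z_i$, $i\in I$, are exact contact points of $\varphi_k$ at $x$. So they are $Cr$-contact points at every point of $B(x,r)$. There are $n\ge2$ of them, and they are $k^{-3}$-separated. By Lemma \ref{kink}(ii), $\Delta_s\varphi_k\ge\sigma s$ on $B(x,r)$. Hence a single wall $W\in\cW(\ell,k)$ satisfies $\mu(W\cap B(x,\sigma))\ge\sigma^{n+1}$ for all endpoints $x$.

\emph{Step 4: the endpoints are separated.} Suppose that an endpoint $x$ for $I$ is within $30\sigma$ of an endpoint for $I'\ne I$. Pick $i'\in I'\setminus I$. Then $\Lambda(x,z_i)\le C\sigma\le\tau_k$ for the $n+1$ indices $i\in I\cup\{i'\}$, all of which are at most $k$. Proposition \ref{gp}(ii) and Lemma \ref{light} give
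\[
k^{-C}\le\mu(B(x,k^C\sigma))\le(\ell/2)^{-\gamma}=2^\gamma k^{-B\gamma}.
\]
The exponent on the left does not depend on $B$. So this is impossible for large $k$, once $B$ is fixed large enough.

We have found at least $1.8nk\ge(n+\frac54)k$ endpoints at mutual distances at least $30\sigma$. Thus $\mu$ is overdetermined at level $k^B$ for all large $k$.
\end{proof}

\begin{theorem}\label{main}
Let $M$ be a closed connected Riemannian manifold of dimension $n\ge2$, and let $\beta>0$.
\begin{enumerate}
\item For $1\le r\le\infty$, the set of $h\in\Diff^r(M)$ with $\hat h_*\PP\perp\PP$ is a dense $G_\delta$ set. For such $h$, no function $Y_h^\beta$ satisfies \eqref{cov}.
\item $\PP$ is singular to every probability measure on $\cP(M)$ whose null sets are preserved by $\hat h$ for all smooth diffeomorphisms $h$ isotopic to the identity.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathbf P$ be any probability measure on $\cP(M)$. By Proposition \ref{random} and Fubini's theorem, $(\hat h_\kappa)_*\mathbf P(\cA)=0$ almost surely. If $\mathbf P$ is as in (ii), it follows that $\mathbf P(\cA)=0$. Theorem \ref{typical} then gives (ii).

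Now take $\mathbf P=(\hat h_0)_*\PP$ with $h_0\in\Diff^r(M)$. Then $h_\kappa\circ h_0$ belongs a.s.\ to the set in (i), and it tends to $h_0$ as $\kappa\to0$. So this set is dense. It is the zero set of the upper semicontinuous function
\[
h\longmapsto\inf_U\int\bigl[U(h_*\mu)+1-U(\mu)\bigr]\,d\PP(\mu)\ge0,
\]
where $U$ runs through the continuous functions $\cP(M)\to[0,1]$. Hence it is a $G_\delta$ set. Finally, \eqref{cov} would imply $\hat h_*\PP\ll\PP$.
\end{proof}

\section{Example: Flat Tori and Convex Bodies}

Now let $M$ be a flat torus or a convex body in $\R^n$, $n\ge2$, with normalized Lebesgue measure $m$. The measure $\PP$ is defined as before. Here the constraints on $\mu$ take the form of an exact algebraic relation.

In the case of the torus we lift everything to $\R^n$. The functions $\Phi=\varphi+|\cdot|^2/2$ and $\Psi=\psi+|\cdot|^2/2$ are Legendre transforms of each other, and $T=\nabla\Psi$ almost everywhere. Put $\Phi_k=\varphi_k+|\cdot|^2/2$. This is the maximum of the affine functions $F_z(x)=\langle z,x\rangle-\Psi(z)$, where $z$ runs through (the lifts of) $z_1,\dots,z_k$. As in Section 5, $0\le\Phi-\Phi_k\le Cr_k^{1/n}$.

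\begin{lemma}\label{algebraic}
There are disjoint Euclidean balls $B_\alpha=B(v^0_\alpha,3\rho)$, $\alpha=1,\dots,V$, in the interior of $M$, a number $\rho'>0$, and a non-zero polynomial $G$ on $\R^{nV}$, such that the following set $E$ has positive $\PP$-measure. It consists of all $\mu$ with
\[
\mu(B_\alpha)=\mu(B(v^0_\alpha,\rho))\ge\rho'\quad\text{for all }\alpha,\qquad G(\bar x(\mu))=0,
\]
where $\bar x(\mu)\in\R^{nV}$ is the vector of barycentres of the measures $\mu|_{B_\alpha}$.
\end{lemma}

\begin{proof}
\emph{A finite configuration.} Take $n+1$ affine functions which agree at an interior point $x_0$, and whose slopes span a small simplex around $x_0$. Their maximum has one vertex. Add an affine function whose slope is interior to the simplex of slopes at a vertex, and which is slightly larger than the maximum at that vertex. This replaces the vertex by $n+1$ new ones.

After $q$ such steps we have $N=n+1+q$ functions and $V=nq+1$ vertices $v^0_\alpha$ near $x_0$. At each vertex exactly $n+1$ functions are maximal, and their slopes are affinely independent. Since $n^2>n+1$, we can fix $q$ with
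\[
nV>(n+1)N .
\]
The maximum is, near $x_0$, the function $\Phi$ of a measure $\nu^0=\sum_{i\le N}\lambda^0_i\delta_{z^0_i}$ with all $\lambda_i^0>0$. In the rest of the proof, $C$ may depend on this configuration.

\emph{A perturbation.} Let $\delta>0$ be small. Assume that $(z_i,\lambda_i)$ is within $\delta$ of $(z_i^0,\lambda_i^0)$ for $i\le N$. The potential depends continuously on the measure \cite[Proposition 2.5]{St11}. So near $x_0$ the function $\Phi_N$ has the same combinatorial structure as before, with vertices $v_\alpha$ close to $v^0_\alpha$. Let $S_\alpha$ be the simplex of slopes at $v_\alpha$.

For $k>N$, let $\eta_k$ be the distance from $z_k$ to the union of the hyperplanes spanned by facets of the $S_\alpha$. On the torus, take the minimum over the lifts within distance $2D$ of $x_0$. Assume also that
\begin{equation}\label{tail}
\sum_{k>N}r_{k-1}^{1/n}/\eta_k<\delta .
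\end{equation}
These assumptions hold together with positive probability. Indeed, given $z_1,\dots,z_N$, the event $\eta_k<t$ has probability at most $Ct$. So the sum equals $r_N^{1/n}Z$, where $Z$ is a.s.\ finite and $(z_1,\dots,z_N,Z)$ is independent of $(\lambda_1,\dots,\lambda_N)$. The latter vector has a positive density on $\{\lambda_i>0,\ \sum\lambda_i<1\}$.

\emph{The edges survive.} Fix $v=v_\alpha$ and $S=S_\alpha$. Fix a facet of $S$, its outer unit normal $\theta$, and one of its vertices $z$. There is $l>0$, independent of $\delta$, such that $\Phi_N=F_z$ on the segment $\{v+t\theta:0\le t\le l\}$.

On the part of this segment where $\Phi_{k-1}=F_z$, we have $F_{z_k}-F_z\le Cr_{k-1}^{1/n}$. The slope of $F_{z_k}-F_z$ along the segment has modulus at least $\eta_k$. So passing from $\Phi_{k-1}$ to $\Phi_k$ removes a part of length at most $Cr_{k-1}^{1/n}/\eta_k$. By \eqref{tail} and convexity, $\Phi(v+t\theta)=F_z(v+t\theta)$ for $C\delta\le t\le l-C\delta$.

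Let $A$ be the affine function which agrees with $\Psi$ at the vertices of $S$. Its gradient is $v$. For these $t$ and all $y$,
\begin{equation}\label{plane}
\Psi(y)\ge\langle v+t\theta,y\rangle-\Phi(v+t\theta)=A(y)+t\langle\theta,y-z\rangle .
\end{equation}
Moreover $\Psi\le A$ on $S$. Taking $t=C\delta$ and the facet nearest to $y$, we get
\[-C\delta\,d(y,\partial S)\le\Psi(y)-A(y)\le0\qquad(y\in S).\]
By convexity, $|\nabla\Psi-v|\le C\delta$ a.e.\ on $S$. By the divergence theorem, the mean of $\nabla\Psi$ over $S$ is exactly $v$.

Now let $y\notin S$, and let $y'$ be the nearest point of $S$. Some facet containing $y'$ has $\langle\theta,y-y'\rangle\ge|y-y'|/C$. By \eqref{plane}, $v+l\theta/2$ is a subgradient of $\Psi$ at $y'$. Monotonicity of the subdifferential then gives $|\nabla\Psi(y)-v|\ge l/C$.

Choose $\rho$ small and then $\delta$ small. Then $\mu|_{B_\alpha}=(\nabla\Psi)_*(m|_{S_\alpha})$. This measure is carried by $B(v_\alpha^0,\rho)$, has mass $m(S_\alpha)\ge\rho'$, and has barycentre $v_\alpha$. The $nV$ coordinates of the $v_\alpha$ are fixed rational functions of the $(n+1)N$ numbers $(z_i,\Psi(z_i))_{i\le N}$. So they satisfy a non-trivial polynomial relation.
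\end{proof}

A \emph{cylinder function} has the form $f(\mu)=F(\int u_1\,d\mu,\dots,\int u_k\,d\mu)$ with smooth $F$ and $u_i$. Its gradient is $\nabla f(\mu)=\sum_i\partial_iF\cdot\nabla u_i$, and $\|\nabla f\|(\mu)$ is the norm of this vector field in $L^2(\mu)$.

\begin{theorem}\label{flat}
Let $M$ be a flat torus or a convex body of dimension $n\ge2$, and let $\beta>0$.
\begin{enumerate}
\item The form \eqref{form}, defined on cylinder functions, is not closable in $L^2(\PP)$.
\item Formula \eqref{cov} fails for some smooth diffeomorphisms which are arbitrarily close to the identity and equal to it near $\partial M$.
\end{enumerate}
\end{theorem}

\begin{proof}
Among the polynomials as in Lemma \ref{algebraic}, choose $G$ of least degree. Some partial derivative of $G$ is a non-zero polynomial of lower degree. Hence $\nabla G(\bar x(\mu))\ne0$ for a.e.\ $\mu\in E$.

(i) Take smooth functions $\chi_\alpha$ supported in $B_\alpha$ and equal to $1$ on $B(v^0_\alpha,2\rho)$. On $E$ the barycentres are $\int x\chi_\alpha\,d\mu\big/\int\chi_\alpha\,d\mu$. Insert these quotients into $G$, and modify the denominators where they are below $\rho'/2$. This gives a cylinder function $f$ with
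\[
f=0,\qquad\|\nabla f\|^2(\mu)=\sum_\alpha\frac{|\nabla_\alpha G(\bar x(\mu))|^2}{\mu(B_\alpha)}>0\qquad\text{for a.e. }\mu\in E,
\]
where $\nabla_\alpha$ is the gradient in the $\alpha$-th barycentre.

We conclude by the usual truncation argument. Take $\zeta\in C_c^\infty(\R)$ with $\zeta'(0)=1$, and put $f_\eps=\eps\zeta(f/\eps)$. As $\eps\to0$, we have $f_\eps\to0$ uniformly. By dominated convergence, $\mathcal E(f_\eps-f_{\eps'})\to0$ as $\eps,\eps'\to0$, and
\[
\mathcal E(f_\eps)\to\int_{\{f=0\}}\|\nabla f\|^2\,d\PP>0 .
\]

(ii) For small $t=(t_\alpha)\in\R^{nV}$, put $h_t(x)=x+\sum_\alpha\chi_\alpha(x)t_\alpha$. Then $\bar x((h_t)_*\mu)=\bar x(\mu)+t$ for $\mu\in E$. So the set $\{\mu:G(\bar x(\mu)-t)=0\}$ has positive measure under $(\hat h_t)_*\PP$. By Fubini's theorem it is $\PP$-null for a.e.\ $t$.
\end{proof}

\begin{remark}\label{open}\rm
Theorem \ref{main}(i) cannot extend to all non-isometric $h$. By Corollary \ref{support}, some ball misses the support of $\mu$ with positive probability, and a diffeomorphism supported in that ball fixes all such $\mu$.

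We have not decided whether the isometries are the only diffeomorphisms satisfying \eqref{cov} when $n\ge2$. Nor have we decided whether \eqref{form} can be closable on a manifold which is not flat.
\end{remark}

\end{document}
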